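\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),leftmargin=2.5em}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\img}{img}
\newcommand{\id}{\mathrm{id}}
\newcommand{\htensor}{\mathbin{\hat\otimes}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Spectral subspaces of tensor product Hilbert complexes]
 {Spectral subspaces of tensor product Hilbert complexes, and a short proof of Berger's theorem}
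\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We give a short proof of Berger's formulas for the spectrum and the essential spectrum of the Laplacian of a tensor product of two Hilbert complexes.
 The binomial theorem shows that spectral intervals add when vectors are tensored, and both formulas follow from this by a pigeonhole argument.
 No joint spectral measure, spectral mapping theorem or criterion for essential self-adjointness is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Hilbert complex} $(H,d)$ consists of Hilbert spaces $H_i$, $i \in \mathbb Z$, all but finitely many of them zero, and closed, densely defined operators $d_i$ from $H_i$ to $H_{i+1}$ with $\img(d_i) \subseteq \ker(d_{i+1})$, see \cite{BL92}.
We write $H \coloneqq \bigoplus_i H_i$ and $d \coloneqq \bigoplus_i d_i$.
Sums and products of unbounded operators always carry their natural domains.
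The \emph{Laplacian} $\Delta \coloneqq d^*d + dd^*$ is then the direct sum of the positive self-adjoint operators
$$ \Delta_i \coloneqq d_i^* d_i + d_{i-1} d_{i-1}^* \quad\text{on } H_i. $$

Two Hilbert complexes $(H,d)$ and $(H',d')$ have a \emph{tensor product}.
Its space of degree $i$ is $\bigoplus_{j+k=i} H_j \htensor H'_k$, and its differential is the closure of $d \otimes \id + \tau \otimes d'$, where $\tau$ acts on $H_j$ as $(-1)^j$.
We recall the construction in Section~\ref{sec:tensor}.
The purpose of this note is to give a simple proof of the following result of Berger \cite[Theorem~1.1]{Ber16}:

\begin{thm}\label{thm:main}
 Denote by $\Delta$, $\Delta'$ and $\wt\Delta$ the Laplacians of two Hilbert complexes $(H,d)$ and $(H',d')$ and of their tensor product.
 For every $i \in \mathbb Z$,
 \begin{equation}\label{eq:spec}
  \sigma(\wt\Delta_i) = \bigcup_{j+k=i} \big(\sigma(\Delta_j) + \sigma(\Delta'_k)\big)
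 \end{equation}
 and
 \begin{equation}\label{eq:essspec}
  \sigma_e(\wt\Delta_i) = \bigcup_{j+k=i} \big(\sigma_e(\Delta_j) + \sigma(\Delta'_k)\big) \cup \big(\sigma(\Delta_j) + \sigma_e(\Delta'_k)\big).
 \end{equation}
\end{thm}

The symbols $\sigma$ and $\sigma_e$ stand for spectrum and essential spectrum, and $A + B = \{a+b : a \in A,\ b \in B\}$, so that $A + \emptyset = \emptyset$.
The operator on the zero space has empty spectrum.
We assume neither that the spaces are separable nor that the differentials have closed range.

Our proof rests on one inclusion.
Let $V_T(\lambda,\eps)$ be the spectral subspace of a self-adjoint operator $T$ for the interval $[\lambda-\eps,\lambda+\eps]$.
The Leibniz rule for $\wt\Delta$ and the binomial theorem give
\begin{equation}\label{eq:key}
 V_{\Delta_j}(s,\eps) \otimes V_{\Delta'_k}(t,\eps) \subseteq V_{\wt\Delta_{j+k}}(s+t,2\eps).
\end{equation}
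This yields ``$\supseteq$'' in \eqref{eq:spec} and \eqref{eq:essspec} at once.
It also yields ``$\subseteq$''.
Indeed, as $s$ and $t$ run through a grid, the spaces on the left span a dense subspace, and \eqref{eq:key} forces all but finitely many of them to be orthogonal to $V_{\wt\Delta_i}(\lambda,\eps)$.

Theorem~\ref{thm:main} arose from the $\dbar$-Neumann problem on products of Hermitian manifolds.
In that setting, Chakrabarti \cite{Cha10} had obtained \eqref{eq:spec} by representing the Laplacians of the factors as multiplication operators.
Berger added \eqref{eq:essspec} and used it to decide when the $\dbar$-Neumann operator of a product is compact.
His proof first identifies $\wt\Delta$ with the closure of $\Delta \otimes \id + \id \otimes \Delta'$, by the essential self-adjointness theorem \cite[Theorem~VIII.33]{RS80}.
It then passes to the joint spectral measure of the two summands, determines their joint essential spectrum, and establishes a spectral mapping theorem for joint essential spectra under proper maps.
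None of these four steps occurs below.
We apply the spectral theorem to one operator at a time, and we evaluate $\wt\Delta$ only on finite sums of elementary tensors.

For operators that need not be self-adjoint, spectra of tensor products were studied by Brown and Pearcy \cite{BP66}, and essential spectra of $A \otimes B$ and $A \otimes \id + \id \otimes B$ by Ichinose \cite{Ich78}.
We do not use these results.

The tools that we do use are classical.
The Leibniz rule is the first step of both \cite{Cha10} and \cite{Ber16}, and positivity is exploited through the Bolzano--Weierstrass theorem already in \cite{Cha10}.
The description of spectral subspaces by the growth of powers goes back to Lengyel and Stone \cite{LS36}.
The binomial estimate is familiar from proofs of essential self-adjointness by bounded or analytic vectors, compare \cite[Theorem~7.23]{Sch12}.
Once $\wt\Delta$ has been identified, \eqref{eq:key} can also be read off from the joint spectral measure, or from the convolution formula \cite[Theorem~8.34]{Wei80}.
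What we contribute is the observation that \eqref{eq:key} comes directly from the Leibniz rule and suffices for the whole theorem.

\section{Hilbert complexes}\label{sec:complexes}

We need only the following standard fact about a single complex, and include its proof for completeness.

\begin{lem}\label{lem:dirac}
 For a Hilbert complex $(H,d)$, the operator $D \coloneqq d + d^*$ is self-adjoint and $\Delta = D^2$.
 In particular, $\Delta$ and its direct summands $\Delta_i$ are positive and self-adjoint.
\end{lem}

\begin{proof}
 Since $\ker(d)$ is closed and contains $\img(d)$, the restriction of $d$ to $\dom(d) \cap \ker(d)^\perp$ is a closed, densely defined operator $R$ from $\ker(d)^\perp$ to $\ker(d)$.
 With respect to $H = \ker(d) \oplus \ker(d)^\perp$,
 $$ d = \begin{pmatrix} 0 & R \\ 0 & 0 \end{pmatrix}, \qquad
    d^* = \begin{pmatrix} 0 & 0 \\ R^* & 0 \end{pmatrix}, \qquad
    D = \begin{pmatrix} 0 & R \\ R^* & 0 \end{pmatrix}. $$
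 Thus $D$ is self-adjoint because $R^{**} = R$, and both $D^2$ and $\Delta$ equal $RR^* \oplus R^*R$.
\end{proof}

The sign operator $\tau$ is a self-adjoint involution of $H$ with $d\tau = -\tau d$.
Taking adjoints gives $d^*\tau = -\tau d^*$.
Hence $\tau$ preserves $\dom(D)$, and
\begin{equation}\label{eq:anti}
 D\tau = -\tau D.
\end{equation}

\section{Tensor products of Hilbert complexes}\label{sec:tensor}

We write $\otimes$ for the algebraic tensor product and $\htensor$ for its Hilbert space completion.
Let $(H,d)$ and $(H',d')$ be Hilbert complexes.

\begin{defn}[\cite{BL92}]\label{def:tensor}
 The \emph{tensor product complex} $(\wt H,\wt d)$ has the spaces $\wt H_i \coloneqq \bigoplus_{j+k=i} H_j \htensor H'_k$, and $\wt d$ is the closure of
 $$ \delta \coloneqq d \otimes \id + \tau \otimes d', \qquad \dom(\delta) \coloneqq \dom(d) \otimes \dom(d'). $$
\end{defn}

To see that this is a Hilbert complex, note that for $x \in \dom(d^*)$ and $y \in \dom(d'^*)$,
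\begin{equation}\label{eq:adjoint}
 \langle \delta u, x \otimes y \rangle = \langle u, d^*x \otimes y + \tau x \otimes d'^*y \rangle \qquad (u \in \dom(\delta)).
\end{equation}
So $\delta^*$ is densely defined, $\delta$ is closable, and $\wt d^{\,*} = \delta^*$.
Moreover, $\delta$ has degree $1$, preserves its domain, and satisfies $\delta^2 = (d\tau + \tau d) \otimes d' = 0$.
As $\ker(\wt d)$ is closed, $\img(\wt d) \subseteq \overline{\img(\delta)} \subseteq \ker(\wt d)$.

\begin{lem}[Leibniz rule]\label{lem:leibniz}
 If $x \in \dom(\Delta)$ and $y \in \dom(\Delta')$, then $x \otimes y \in \dom(\wt\Delta)$ and
 $$ \wt\Delta(x \otimes y) = \Delta x \otimes y + x \otimes \Delta' y. $$
\end{lem}

\begin{proof}
 Let $D$, $D'$ and $\wt D$ be the operators of Lemma~\ref{lem:dirac} for the three complexes.
 By Definition~\ref{def:tensor} and \eqref{eq:adjoint}, the operator $\wt D$ extends $D \otimes \id + \tau \otimes D'$ on $\dom(D) \otimes \dom(D')$.
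 Both $x \otimes y$ and its image $Dx \otimes y + \tau x \otimes D'y$ lie in this space.
 Therefore $x \otimes y \in \dom(\wt D^2)$ and
 $$ \wt D^2(x \otimes y) = D^2x \otimes y + (\tau D + D\tau)x \otimes D'y + x \otimes D'^2y. $$
 The middle term vanishes by \eqref{eq:anti}.
\end{proof}

We now turn to the spectral subspaces $V_T(\lambda,\eps)$.
Their elementary properties are listed in Appendix~\ref{sec:subspaces}.

\begin{prop}\label{prop:key}
 The inclusion \eqref{eq:key} holds for all $j,k \in \mathbb Z$, $s,t \in \mathbb R$ and $\eps > 0$.
\end{prop}

\begin{proof}
 By Lemma~\ref{lem:leibniz}, the operator $\wt\Delta_{j+k} - (s+t)$ is defined on $V_{\Delta_j}(s,\eps) \otimes V_{\Delta'_k}(t,\eps)$, where it is the sum of $(\Delta_j - s) \otimes \id$ and $\id \otimes (\Delta'_k - t)$.
 These are commuting linear maps of that space into itself.
 For $x \in V_{\Delta_j}(s,\eps)$, $y \in V_{\Delta'_k}(t,\eps)$ and $n \geq 1$, the binomial theorem and Lemma~\ref{lem:powers} thus give
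 $$ \big\|(\wt\Delta_{j+k} - s - t)^n (x \otimes y)\big\|
    \leq \sum_{m=0}^n \binom nm \big\|(\Delta_j - s)^m x\big\| \, \big\|(\Delta'_k - t)^{n-m} y\big\|
    \leq (2\eps)^n \|x \otimes y\|. $$
 By Lemma~\ref{lem:powers} again, $x \otimes y \in V_{\wt\Delta_{j+k}}(s+t,2\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 We prove the two formulas together.
 Let \emph{large} mean ``nonzero'' in the case of \eqref{eq:spec}, and ``infinite dimensional'' in the case of \eqref{eq:essspec}.
 Fix $i \in \mathbb Z$ and $\lambda \in \mathbb R$, and put
 $$ W_j(s,t,\eps) \coloneqq V_{\Delta_j}(s,\eps) \otimes V_{\Delta'_{i-j}}(t,\eps). $$
 The dimension of this space is the product of the dimensions of its factors, and each factor shrinks as $\eps$ decreases.
 So it is nonzero for all $\eps$ if and only if both factors are.
 It is infinite dimensional for all $\eps$ if and only if, in addition, one of the two factors is infinite dimensional for all $\eps$.
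 In view of \eqref{eq:criteria}, we therefore have to show that the following are equivalent:
 \begin{enumerate}[label=(\alph*)]
  \item $V_{\wt\Delta_i}(\lambda,\eps)$ is large for all $\eps > 0$.
  \item There are $j,s,t$ with $s+t = \lambda$ such that $W_j(s,t,\eps)$ is large for all $\eps > 0$.
 \end{enumerate}
 Proposition~\ref{prop:key} shows that (b) implies (a).

 Assume (a), fix $\eps > 0$, and let $P$ be the orthogonal projection of $\wt H_i$ onto $V_{\wt\Delta_i}(\lambda,\eps)$.
 The spaces $W_j(s,t,\eps)$ with $H_j \neq 0$ and $s,t \in \{0,\eps,2\eps,\dotsc\}$ span a dense subspace of $\wt H_i$, by \eqref{eq:dense}.
 By Proposition~\ref{prop:key} and \eqref{eq:orthogonal}, $P$ annihilates those with $|s+t-\lambda| > 3\eps$.
 Only finitely many remain, and one of them must be large.
 Otherwise $P$ would map a dense subspace into a subspace which is not large, hence closed, and $\img(P)$ would not be large.

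 Taking $\eps = 1/n$, we obtain large spaces $W_{j_n}(s_n,t_n,1/n)$ with
 $$ H_{j_n} \neq 0, \qquad s_n,t_n \geq 0, \qquad |s_n + t_n - \lambda| \leq 3/n. $$
 Along a subsequence, $j_n = j$ is constant and $(s_n,t_n)$ converges to some $(s,t)$ with $s+t = \lambda$.
 Given $\eps > 0$, we have $W_j(s_n,t_n,1/n) \subseteq W_j(s,t,\eps)$ far enough along this subsequence, by \eqref{eq:monotone}.
 Hence $W_j(s,t,\eps)$ is large, which is (b).
\end{proof}

\begin{rem}
 Positivity was used only to confine the grid to $s,t \geq 0$, and some such condition is necessary.
 For $T = \operatorname{diag}(1,2,3,\dotsc)$ on $\ell^2$, both $T$ and $-T$ have empty essential spectrum, while $T \otimes \id - \id \otimes T$ has an infinite dimensional kernel.
\end{rem}

\appendix

\section{Spectral subspaces of a self-adjoint operator}\label{sec:subspaces}

Let $T$ be a self-adjoint operator on a Hilbert space $K$, with spectral measure $P_T$.
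For $x \in K$, the Borel measure $\mu_x(M) \coloneqq \|P_T(M)x\|^2$ on $\mathbb R$ has total mass $\|x\|^2$.
By the spectral theorem \cite[Section~VIII.3]{RS80}, for $\lambda \in \mathbb R$ and $n \geq 1$,
\begin{equation}\label{eq:moments}
 \|(T-\lambda)^n x\|^2 = \int_{\mathbb R} |r-\lambda|^{2n} \, d\mu_x(r),
\end{equation}
where the integral is finite exactly when $x \in \dom(T^n)$.

\begin{defn}
 For $\lambda \in \mathbb R$ and $\eps > 0$, we put $V_T(\lambda,\eps) \coloneqq \img P_T([\lambda-\eps,\lambda+\eps])$.
\end{defn}

This is a closed, $T$-invariant subspace contained in $\dom(T)$.
The usual descriptions of the spectrum and the essential spectrum (the case of one operator in \cite[Definition~A.1]{Ber16}) read
\begin{equation}\label{eq:criteria}
 \begin{aligned}
  \sigma(T) &= \{\lambda \in \mathbb R : V_T(\lambda,\eps) \neq 0 \text{ for all } \eps > 0\}, \\
  \sigma_e(T) &= \{\lambda \in \mathbb R : \dim V_T(\lambda,\eps) = \infty \text{ for all } \eps > 0\}.
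 \end{aligned}
\end{equation}
Nested intervals give nested subspaces, and disjoint intervals give orthogonal ones.
Moreover, the spectral measure of a positive operator is concentrated on $[0,\infty)$.
Consequently,
\begin{align}
 V_T(\lambda',\eps') &\subseteq V_T(\lambda,\eps) && \text{if } |\lambda-\lambda'| + \eps' \leq \eps, \label{eq:monotone} \\
 V_T(\lambda',\eps') &\perp V_T(\lambda,\eps) && \text{if } |\lambda-\lambda'| > \eps + \eps', \label{eq:orthogonal} \\
 \overline{\textstyle\sum_{m \geq 0} V_T(m\eps,\eps)} &= K && \text{if $T$ is positive.} \label{eq:dense}
\end{align}

\begin{lem}[cf.\ \cite{LS36}]\label{lem:powers}
 A vector $x$ lies in $V_T(\lambda,\eps)$ if and only if, for all $n \geq 1$,
 $$ x \in \dom(T^n) \quad\text{and}\quad \|(T-\lambda)^n x\| \leq \eps^n \|x\|. $$
\end{lem}

\begin{proof}
 We have $x \in V_T(\lambda,\eps)$ precisely when $\mu_x$ is concentrated on $[\lambda-\eps,\lambda+\eps]$.
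 In that case \eqref{eq:moments} gives the estimates.
 Conversely, the estimates and \eqref{eq:moments} imply, for every $\rho > \eps$, that
 $$ \mu_x\big(\{r : |r-\lambda| \geq \rho\}\big) \leq (\eps/\rho)^{2n} \|x\|^2 \to 0 \quad\text{as } n \to \infty. \qedhere $$
\end{proof}

\end{document}
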